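\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\hhat}{{\hat h}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\bfbeta}{\boldsymbol{\beta}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2.}\ }

\begin{document}

\title[Quasi-integral points in orbits]
{A linear bound for quasi-integral points in orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
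Let $\f$ be a rational function of degree $d\ge2$ over a number field.
Hsia and Silverman bounded the number of quasi-$(S,\ve)$-integral
points in an infinite orbit of $\f$ by a multiple of $4^{\#S}$ plus a
logarithmic height term. For $S$-integral points, Yap lowered
$4^{\#S}$ to $\#S$ times a power of $\log\#S$. We replace the first
term by $\gamma d\,\#S/\ve$, where $\gamma$ is an absolute constant.
Linear growth in $\#S$ is best possible. For places of good reduction
we obtain $\gamma d\,\#S\log(2/\ve)$, which for $\ve<d^{-2}$ is sharp
in all three parameters at once.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a number field $K$, a nonempty finite set $S$ of places of $K$,
and a number $0<\ve\le1$. Following Hsia and Silverman~\cite{HS}, we
call $x\in K$ \emph{quasi-$(S,\ve)$-integral} when the places of $S$
supply a proportion at least $\ve$ of its height, that is, when
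\[
  \sum_{v\in S}\frac{[K_v:\QQ_v]}{[K:\QQ]}\log^+|x|_v\ge\ve h(x).
\]
The case $\ve=1$ is that of $S$-integers.

Suppose that $\f\in K(z)$ has degree $d\ge2$, that $\alpha\in K$ has
infinite forward orbit, and that $\beta\in K$ is not exceptional for
$\f$. Silverman~\cite{Sil93} showed that the set
\begin{equation}\label{eq:set}
  \bigl\{n\ge0:\text{$(\f^n(\alpha)-\beta)^{-1}$ is
  quasi-$(S,\ve)$-integral}\bigr\}
\end{equation}
is finite, and Hsia and Silverman~\cite{HS} bounded its size by
\begin{equation}\label{eq:HS}
  4^{\#S}\gamma\bigl(d,\ve,[K:\QQ]\bigr)
  +\log_d^+\left(\frac{h(\f)+\hhat_\f(\beta)}{\hhat_\f(\alpha)}\right).
\end{equation}
The strongest later result known to us is due to Yap. It concerns the
iterates that are $S$-integral relative to $\beta$, and it bounds
their number by
\[
  \gamma(d)\,\#S\,(1+\log\#S)^6
  +\log_d^+\left(\frac{h(\f)+1}{\hhat_\f(\alpha)}\right),
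\]
and also by $\gamma(K,\f)\,\#S\,(1+\log\#S)^5$; see
\cite[Theorems~1.1 and~1.2]{Yap}. In this paper we prove that the
set~\eqref{eq:set} has at most
\begin{equation}\label{eq:new}
  \gamma\,\frac{d\,\#S}{\ve}
  +\log_d^+\left(\frac{h(\f)+1}{\hhat_\f(\alpha)}\right)
\end{equation}
elements, where $\gamma$ is an absolute constant. This is deduced from
Theorem~\ref{thm:main} in Section~\ref{sec:main}, which replaces the
term $4^{\#S}\gamma(d,\ve,[K:\QQ])$ in the main theorem of~\cite{HS}
by $\gamma d\,\#S/\ve$.

The dependence on $\#S$ in~\eqref{eq:new} is optimal, already for
$K=\QQ$, $\f(z)=z^2$, and $\alpha=2$ (Remark~\ref{rem:Q}).
Theorem~\ref{thm:main} also shows that a place of good reduction costs
only $d\log(2/\ve)$ rather than $d/\ve$, and this is optimal as well
(Remark~\ref{rem:sharp}). We do not know whether the same is true of
archimedean places and places of bad reduction. Hsia and Silverman
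asked whether the bound in their main theorem has to depend on the
target point. It does (Remark~\ref{rem:A}), although the
bound~\eqref{eq:new} for the set~\eqref{eq:set} does not.

As in~\cite{Sil93}, we pull back approximations to $\beta$ by an
iterate of $\f$, and as in~\cite{Yap}, the iterate grows with $\#S$.
The papers~\cite{HS} and~\cite{Yap} then quote a bound for the number
of exceptions to Roth's theorem. We instead build one auxiliary
polynomial that involves all places of $S$ and on the order of
$d\,\#S/\ve$ points of the orbit. Each place imposes vanishing
conditions on its own subset of the variables. The total number of
conditions may greatly exceed the number of coefficients, but a version
of the Lov\'asz local lemma for vector spaces shows that they can still
be satisfied.

The paper is arranged as follows. Section~\ref{sec:notation} fixes
notation. Section~\ref{sec:dynamics} estimates heights, ramification
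indices, and the degree of a field generated by several iterated
preimages of a point. Section~\ref{sec:distance} compares distances
before and after applying an iterate. Section~\ref{sec:roth} contains
the Diophantine approximation, and involves no dynamics. The main
theorem is stated, discussed, and proved in Section~\ref{sec:main}, and
Section~\ref{sec:integral} derives~\eqref{eq:new} together with a
bound for $S$-integral points.

\begin{remark}
Our logarithmic terms have a summand $1$ in the numerator that is
absent from~\eqref{eq:HS}. It can be dropped at the cost of an additive
constant depending on $d$ and $[K:\QQ]$. This is clear if $h(\f)\ge1$.
If $h(\f)<1$, then Northcott's theorem bounds $\hhat_\f(\alpha)$ from
below in terms of $d$ and $[K:\QQ]$.
\end{remark}

\section{Notation and the Chordal Metric}\label{sec:notation}

Constants implied by $\ll$ are absolute throughout. We write $M_K$ for
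the set of places of $K$. For $v\in M_K$, the absolute value
$|\cdot|_v$ extends one of the standard absolute values of $\QQ$, and
we extend it to $\Kbar$ by fixing an embedding $\Kbar\subset\CC_v$. Put
\[
  d_v=\frac{[K_v:\QQ_v]}{[K:\QQ]},\qquad
  \delta_v=\begin{cases}1&\text{if $v$ is archimedean,}\\
  0&\text{otherwise,}\end{cases}
\]
so that $\sum_v d_v\delta_v=1$. For a vector $X$, we denote by $|X|_v$
the maximum norm. We denote by $\|X\|_v$ the Euclidean norm if $v$ is
archimedean, and the maximum norm otherwise. The associated heights of
a nonzero vector $X\in K^M$ are
\[
  h(X)=\sum_v d_v\log|X|_v,\qquad h_2(X)=\sum_v d_v\log\|X\|_v,
\]
and they satisfy $h\le h_2\le h+\frac12\log M$. Norms and heights of
polynomials and rational functions are those of their coefficient
vectors.

If $x,y\in\PP^1(\CC_v)$ have coordinate vectors $X$ and $Y$, we put
$X\wedge Y=X_0Y_1-X_1Y_0$. The chordal metric and its logarithmic
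version are
\[
  \rho_v(x,y)=\frac{|X\wedge Y|_v}{\|X\|_v\|Y\|_v}\le1,\qquad
  \lambda_v(x,y)=-\log\rho_v(x,y)\ge0.
\]
The triangle inequality gives
\begin{equation}\label{eq:triangle}
  \lambda_v(x,z)\ge\min\{\lambda_v(x,y),\lambda_v(y,z)\}-\delta_v\log2.
\end{equation}
We use Liouville's inequality in the following forms.

\begin{lemma}\label{lem:liouville}
Let $x,y\in\PP^1(\Kbar)$ be distinct.
\begin{itemize}
\item[\textup{(a)}] If $x,y\in\PP^1(K)$, then
\[
  h(x)+h(y)\le\sum_{v\in M_K}d_v\lambda_v(x,y)\le h(x)+h(y)+\log2.
\]
\item[\textup{(b)}] For every $v\in M_K$,
\[
  d_v\lambda_v(x,y)\le[K(x,y):K]\bigl(h(x)+h(y)+\log2\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By the product formula, the sum in (a) equals $h_2(x)+h_2(y)$. For
(b), apply (a) over $K(x,y)$. The place $w$ of this field determined
by our extension of $v$ has $d_w\ge d_v/[K(x,y):K]$.
\end{proof}

\section{Heights, Ramification, and Fields of Preimages}
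\label{sec:dynamics}

Let $\f\in K(z)$ have degree $d\ge2$. Its canonical height is
$\hhat_\f(x)=\lim d^{-n}h(\f^n(x))$. It satisfies
$\hhat_\f\circ\f=d\,\hhat_\f$, and it is positive exactly at the
\emph{wandering} points, those with infinite forward orbit
\cite[\S3.4]{ADS}. We write $e_x(\psi)$ for the ramification index of a
map $\psi$ at $x$. A point is \emph{exceptional} for $\f$ if it is a
totally ramified fixed point of $\f^2$.

Choose a lift $\Phi=(F_0,F_1)$ of $\f$ by binary forms of degree $d$
over $K$. The next estimates are standard. We recall the proof in
order to record the dependence on $d$.

\begin{proposition}\label{prop:heights}
There are numbers $0<\mu_v^-\le\mu_v^+$ such that
\[
  \mu_v^-\le\|\Phi(X)\|_v\le\mu_v^+
  \quad\text{for all $X\in\CC_v^2$ with $\|X\|_v=1$,}
\]
and $\sum_v d_v\log(\mu_v^+/\mu_v^-)\ll d^2(h(\f)+1)$. Moreover,
\[
  |\hhat_\f(x)-h(x)|\ll d^2(h(\f)+1)
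  \quad\text{for all $x\in\PP^1(\Kbar)$.}
\]
\end{proposition}

\begin{proof}
For $i=0,1$ there is an identity
$\Res(\Phi)X_i^{2d-1}=G_{i0}F_0+G_{i1}F_1$. Here the $G_{ij}$ are forms
of degree $d-1$ whose coefficients are, up to sign, minors of order
$2d-1$ of the Sylvester matrix. So with $C=2^d(2d)!$ we may take
\[
  \mu_v^+=C^{\delta_v}|\Phi|_v,\qquad
  \mu_v^-=C^{-\delta_v}|\Res(\Phi)|_v\,|\Phi|_v^{1-2d}.
\]
By the product formula, both sums $\sum d_v\log\mu_v^\pm$ have absolute
value $\ll d^2(h(\f)+1)$. The difference $h_2(\f(x))-dh_2(x)$ lies
between these two sums, and the last assertion follows by telescoping.
\end{proof}

For the rest of this section and the next, fix $A\in\PP^1(K)$. Put
\[
  \nu_i(\beta)=\frac{e_\beta(\f^i)}{d^i}
  \qquad\text{for $\beta\in\f^{-i}(A)$.}
\]
This is a Galois invariant probability measure on $\f^{-i}(A)$. In
particular,
\begin{equation}\label{eq:onedegree}
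  [K(\beta):K]\le1/\nu_i(\beta).
\end{equation}
The following variant of \cite[Lemma~3.52]{ADS} has constants that do
not depend on $d$. From now on we put $\kappa=5/6$.

\begin{lemma}\label{lem:ram}
If $A$ is not a ramified fixed point of $\f^2$, then
$\nu_i(\beta)\le2\kappa^i$ for all $i\ge1$ and all
$\beta\in\f^{-i}(A)$.
\end{lemma}

\begin{proof}
The number $\nu_i(\beta)$ is the product of the factors
$e_z(\f)/d\le1$ over $z=\beta,\f(\beta),\dots,\f^{i-1}(\beta)$.
Consider three consecutive points in this list. If they are distinct,
then by the Riemann--Hurwitz formula their ramification indices have
sum at most $2d+1\le5d/2$, so the three factors have product at most
$\kappa^3$. If they are not distinct, then the third point is fixed by
$\f^2$, and its cycle contains $A$. By hypothesis $\f$ is unramified on
this cycle, so the three factors have product at most $1/2<\kappa^3$.
Hence $\nu_i(\beta)\le\kappa^{i-2}\le2\kappa^i$.
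\end{proof}

The next lemma says that the bounds~\eqref{eq:onedegree} for $k$
preimages overestimate the degree of the compositum by a factor of
about $(k/d)^k$.

\begin{lemma}\label{lem:degree}
Let $k,L\ge1$, and suppose that $\nu_L\le1/k$ at every point of
$\f^{-L}(A)$. For $1\le b\le k$, let $i_b\ge L$ and let
$\beta_b\in\f^{-i_b}(A)$. Then
\[
  [K(\beta_1,\dots,\beta_k):K]
  \le\prod_{b=1}^k\frac{3d}{k\,\nu_{i_b}(\beta_b)}.
\]
\end{lemma}

\begin{proof}
Put $\alpha_b=\f^{i_b-L}(\beta_b)$. The conjugates of $\beta_b$ over
$K(\alpha_b)$ lie in one fiber of $\f^{i_b-L}$ and have the same
ramification index, so
\[
  [K(\beta_b):K(\alpha_b)]\le\nu_L(\alpha_b)/\nu_{i_b}(\beta_b).
\]
Since $k!\ge(k/3)^k$, it is therefore enough to prove that
\begin{equation}\label{eq:mass}
  [K(\alpha_1,\dots,\alpha_k):K]\prod_{b=1}^k\nu_L(\alpha_b)
  \le\frac{d^k}{k!}.
\end{equation}

Renumber so that $\alpha_1,\dots,\alpha_l$ are the distinct points
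among the $\alpha_b$. Let $\Omega$ be the Galois orbit of
$(\alpha_1,\dots,\alpha_l)$. Its mass for the product measure on
$\f^{-L}(A)^l$ is
\[
  W=[K(\alpha_1,\dots,\alpha_l):K]\prod_{b=1}^l\nu_L(\alpha_b).
\]
A permutation of the $l$ coordinates carries $\Omega$ to a Galois orbit
of the same mass, and distinct orbits are disjoint. Hence
$W\le\#G/l!$, where $G$ is the group of permutations that
preserve~$\Omega$.

Form the rooted tree whose vertices are the pairs
$(j,\f^{L-j}(\alpha_b))$ with $0\le j\le L$, the parent of $(j,z)$
being $(j-1,\f(z))$. It has $l$ leaves. Every element of $G$ permutes
the leaves in the same way as some element of the Galois group, so it
extends to an automorphism of the rooted tree. Let $c_u\le d$ be the
number of children of a vertex $u$ that is not a leaf. Building an
automorphism from the root outward, and using $\sum_u(c_u-1)=l-1$, we
find that
\[
  \#G\le\prod_u c_u!\le\prod_u d^{c_u-1}=d^{l-1}.
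\]
The left side of~\eqref{eq:mass} is thus at most
$Wk^{l-k}\le d^{l-1}/(l!\,k^{k-l})\le d^k/k!$.
\end{proof}

\section{A Distance Estimate for Iterates}\label{sec:distance}

The following proposition is a form of the distribution relation and
inverse function theorem of \cite[\S6]{Sil87} and
\cite[Proposition~7]{HS}; see also~\cite{Yap}. We need it at a single
place, with an explicit error term, so we give a direct proof. Put
\begin{equation}\label{eq:H}
  H=h(\f)+\hhat_\f(A)+1.
\end{equation}

\begin{proposition}\label{prop:distance}
There is an absolute constant $c_1$, a positive integer, with the
following properties. Let $i\ge1$, let $v\in M_K$, put
$Z=\f^{-i}(A)\cup\{A\}$, and let $x\in\PP^1(\CC_v)\smallsetminus Z$.
\begin{itemize}
\item[\textup{(a)}] We have $|\hhat_\f-h|\le d^{c_1}(h(\f)+1)$ on
$\PP^1(\Kbar)$. Every $\beta\in Z$ has $h(\beta)\le d^{c_1}H$, and
distinct points $\beta,\beta'\in Z$ satisfy
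$d_v\lambda_v(\beta,\beta')\le d^{c_1i}H$.
\item[\textup{(b)}] If $\beta$ is a point of $\f^{-i}(A)$ nearest to
$x$, then
\[
  d_v\bigl|\lambda_v(\f^i(x),A)-e_\beta(\f^i)\lambda_v(x,\beta)\bigr|
  \le d^{c_1i}H.
\]
\item[\textup{(c)}] Put $e=e_A(\f^i)$ if $\f^i(A)=A$, and $e=0$
otherwise. If $d_v\lambda_v(x,A)>d^{c_1i}H$, then
\[
  d_v\bigl|\lambda_v(\f^i(x),A)-e\lambda_v(x,A)\bigr|\le d^{c_1i}H.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $y\in\PP^1(\CC_v)$ have coordinate vector $Y$ of norm $1$.
Factoring the binary form $\Phi(X)\wedge Y$ gives a constant $C>0$ such
that
\[
  \|\Phi(X)\|_v\,\rho_v(\f(z),y)
  =C\prod_{\beta\in\f^{-1}(y)}\rho_v(z,\beta)^{e_\beta(\f)}
\]
for every point $z$ with coordinate vector $X$ of norm $1$. Taking $z$
with $\rho_v(\f(z),y)=1$ shows that $C\ge\mu_v^-$. There is also a
point $z$ with $\sum e_\beta(\f)\lambda_v(z,\beta)\le d\delta_v$. For
nonarchimedean $v$, take $z$ outside the residue classes of the points
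$\beta$. For archimedean $v$, use that $\lambda_v(\,\cdot\,,\beta)$ has
mean value $1/2$ on the sphere. Hence
$C\le\mu_v^+\exp(d\delta_v)$. It follows that
$\lambda_v(\f(z),y)$ and $\sum e_\beta(\f)\lambda_v(z,\beta)$ differ by
at most
\[
  \eta_v=\log(\mu_v^+/\mu_v^-)+d\delta_v.
\]
Iterating this, and using Proposition~\ref{prop:heights}, we obtain
\begin{multline}\label{eq:distribution}
  d_v\Bigl|\lambda_v(\f^i(x),A)
  -\sum_{\beta\in\f^{-i}(A)}e_\beta(\f^i)\lambda_v(x,\beta)\Bigr|\\
  \le(1+d+\dots+d^{i-1})d_v\eta_v\ll d^{i+2}H.
\end{multline}

Each $\beta\in Z$ has $\hhat_\f(\beta)\le\hhat_\f(A)$, so
$h(\beta)\ll d^2H$. Lemma~\ref{lem:liouville}(b) then gives
$d_v\lambda_v(\beta,\beta')\ll d^{2i+2}H$ for distinct
$\beta,\beta'\in Z$. By~\eqref{eq:triangle}, there is a number
$E\ll d^{2i+2}H$ such that at most one $\beta\in Z$ satisfies
$d_v\lambda_v(x,\beta)>E$.

In (b), the terms of the sum in~\eqref{eq:distribution} other than the
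one belonging to the nearest point therefore contribute at most
$d^iE\ll d^{3i+2}H$. In (c), the same holds for the terms with
$\beta\ne A$, provided that $d^{c_1i}H\ge E$. Since $d\ge2$ and
$i\ge1$, all of the assertions hold for a sufficiently large absolute
constant $c_1$.
\end{proof}

\section{A Local Lemma and a Version of Roth's Theorem}\label{sec:roth}

We begin with the lemma that takes the place of the usual count of
equations and unknowns. It is a form of the quantum Lov\'asz local
lemma of Ambainis, Kempe, and Sattath~\cite{AKS}. The short induction
below is modeled on a counting argument of Rosenfeld~\cite{Ros}.

\begin{lemma}\label{lem:local}
Let $\Pcal_1,\dots,\Pcal_m$ be nonzero finite dimensional vector spaces
over a field. For $J\subset\{1,\dots,m\}$ put
$\Pcal_J=\bigotimes_{b\in J}\Pcal_b$, and let $\Pcal$ be the tensor
product of all $m$ spaces. For each $v$ in a finite set, let $I_v$ be a
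nonempty subset of $\{1,\dots,m\}$, and let $V_v\subset\Pcal_{I_v}$ be
a subspace of codimension $q_v\dim\Pcal_{I_v}$. Suppose that
\[
  \sum_{v\,:\,b\in I_v}2^{\#I_v}q_v\le1\qquad\text{for every $b$.}
\]
Then the subspaces $V_v\otimes\Pcal_{\{1,\dots,m\}\smallsetminus I_v}$
of $\Pcal$ have an intersection of dimension at least
$2^{-m}\dim\Pcal$.
\end{lemma}

\begin{proof}
Let $U_J\subset\Pcal_J$ be the intersection of the spaces
$V_v\otimes\Pcal_{J\smallsetminus I_v}$ with $I_v\subset J$, and put
$f(J)=\dim U_J/\dim\Pcal_J$. As $f(\emptyset)=1$, it suffices to show
that $f(J)\ge\frac12f(J')$ whenever $b\in J$ and
$J'=J\smallsetminus\{b\}$. We use induction on $\#J$.

The space $U_J$ is cut out of $U_{J'}\otimes\Pcal_b$ by the conditions
attached to those $v$ with $b\in I_v\subset J$. For such a $v$ we have
\[
  U_{J'}\otimes\Pcal_b\subset\Pcal_{I_v}\otimes U_{J\smallsetminus I_v},
\]
and the condition is that the image in
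$(\Pcal_{I_v}/V_v)\otimes U_{J\smallsetminus I_v}$ vanish. This last
space has dimension $q_vf(J\smallsetminus I_v)\dim\Pcal_J$. The
induction hypothesis, applied $\#I_v-1$ times, gives
$f(J\smallsetminus I_v)\le2^{\#I_v-1}f(J')$. Hence
\[
  f(J)\ge f(J')\Bigl(1-\sum_{v\,:\,b\in I_v}2^{\#I_v-1}q_v\Bigr)
  \ge\tfrac12f(J').\qedhere
\]
\end{proof}

We also need two known results. The first is Siegel's lemma in the
form given by Bombieri and Vaaler~\cite{BV}, combined with Hadamard's
inequality; see also \cite[\S2.9]{BG}.

\begin{lemma}\label{lem:siegel}
Let $K'$ be a number field, and let $V\subset(K')^M$ be a nonzero
subspace defined by linear forms over $K'$ of height at most $h^*$.
Then $V$ contains a nonzero vector of height at most
\[
  \frac{M}{\dim V}(h^*+\log M)+C(K'),
\]
where $C(K')$ depends only on $K'$.
\end{lemma}

The second is Evertse's sharpening of Roth's lemma
\cite[Theorem~3]{Ev}.

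\begin{lemma}\label{lem:evertse}
Let $m\ge2$, let $0<\tau\le1$, and let $r_1,\dots,r_m$ be positive
integers with $r_b/r_{b+1}\ge2m^3/\tau$ for $b<m$. Let $F$ be a nonzero
polynomial over $\bar\QQ$ that is homogeneous of degree $r_b$ in the
pair of variables $(X_{b0},X_{b1})$ for $1\le b\le m$. Let
$y_1,\dots,y_m\in\PP^1(\bar\QQ)$ satisfy
\[
  r_bh_2(y_b)>(3m^3/\tau)^m\bigl(r_1+\dots+r_m+h_2(F)\bigr)
  \qquad\text{for all $b$.}
\]
Then some partial derivative of $F$, of total order $i_b$ in the $b$th
pair of variables and with $\sum i_b/r_b\le\tau$, does not vanish at
$(y_1,\dots,y_m)$.
\end{lemma}

In the following theorem, each place $v$ is concerned only with the
points $y_b$ indexed by a set $I_v$, and these sets are allowed to vary
with $v$.

\begin{theorem}\label{thm:roth}
Let $m\ge2$, $\Delta\ge\max\{m,100\}$, and $H_0\ge1$. Let
$a_1,\dots,a_m\in[1,\Delta]$, and let $y_1,\dots,y_m\in\PP^1(K)$
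satisfy
\begin{equation}\label{eq:spacing}
  h(y_1)\ge\Delta^{8m}H_0,\qquad h(y_{b+1})\ge\Delta^8h(y_b)
  \quad(b<m).
\end{equation}
Let $S\subset M_K$ be finite. For each $v\in S$, let
$I_v\subset\{1,\dots,m\}$ have $k_v\ge1$ elements and let
$\theta_v\ge0$. For each $b\in I_v$, let $0<D_{v,b}\le\Delta$ and let
$\beta_{v,b}\in\PP^1(\Kbar)$ have height at most $H_0$. Assume that
\begin{align}
  [K(\beta_{v,b}:b\in I_v):K]&\le\prod_{b\in I_v}D_{v,b}
  &&(v\in S),\label{eq:hypdeg}\\
  d_v\lambda_v(y_b,\beta_{v,b})&\ge\theta_vD_{v,b}\,h(y_b)
  &&(v\in S,\ b\in I_v),\label{eq:hypapprox}\\
  \sum_{v\,:\,b\in I_v}\ \prod_{b'\in I_v}\frac1{2a_{b'}}&\le1
  &&(1\le b\le m).\label{eq:hypsparse}
\end{align}
Then
\[
  \sum_{v\in S}k_v\theta_v\le48\sum_{b=1}^m a_b.
\]
\end{theorem}

\begin{proof}
Let $K'/K$ be a finite Galois extension over which all the
$\beta_{v,b}$ are defined. Let $R$ be a real parameter that tends to
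infinity while all other data remain fixed, and put
\[
  r_b=\left\lceil\frac{a_bR}{h(y_b)}\right\rceil,\qquad
  r=\sum_{b=1}^m r_b,\qquad
  \omega_{v,b}=\frac{D_{v,b}h(y_b)}{R}.
\]
For large $R$, it follows from~\eqref{eq:spacing} that
\begin{equation}\label{eq:parameters}
  \frac{r_b}{r_{b+1}}\ge2\Delta^6,\quad
  rH_0\le3\Delta^{1-8m}R,\quad
  a_bD_{v,b}\le\omega_{v,b}r_b\le2\Delta^2.
\end{equation}
Let $\Pcal_b$ be the space of forms of degree $r_b$ in
$(X_{b0},X_{b1})$ over $K'$.

Given $v\in S$ and a tuple of points $\bfbeta=(\beta_b)_{b\in I_v}$,
replace $(X_{b0},X_{b1})$, for each $b\in I_v$, by linear coordinates
$(T_b,U_b)$ such that $T_b$ vanishes at $\beta_b$. For a polynomial
$F$, let $\ind_v(F,\bfbeta)$ be the least value of
$\sum_{b\in I_v}\omega_{v,b}j_b$ over the monomials that occur in $F$,
where $j_b$ is the exponent of $T_b$. This does not depend on the
choice of coordinates. Differentiating once in a variable of the $b$th
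pair lowers it by at most $\omega_{v,b}$ if $b\in I_v$, and does not
lower it otherwise.

\smallskip
\emph{The auxiliary polynomial.}
Let $V_v\subset\Pcal_{I_v}$ be the space of polynomials $F$ such that
$\ind_v(F,\bfbeta)\ge k_v/12$ for every $K$-conjugate $\bfbeta$ of the
tuple $(\beta_{v,b})_{b\in I_v}$. The number of linear conditions
imposed by one conjugate is at most the number of lattice points in a
simplex, namely
\[
  (1+o(1))\frac{(k_v/12)^{k_v}}{k_v!\prod_{b\in I_v}\omega_{v,b}}.
\]
Since $k^k/k!<3^k$, we see from~\eqref{eq:hypdeg}
and~\eqref{eq:parameters} that for large $R$ the relative codimension
of $V_v$ satisfies
\[
  q_v\le\prod_{b\in I_v}\frac{D_{v,b}}{4\omega_{v,b}r_b}
  \le\prod_{b\in I_v}\frac1{4a_b}.
\]
By~\eqref{eq:hypsparse}, Lemma~\ref{lem:local} applies. The polynomials
in $\Pcal$ that satisfy the index conditions for all $v\in S$ thus form
a space of dimension at least $2^{-m}\dim\Pcal$.

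To write down the conditions, take
$(T_b,U_b)=(X_{b0}-zX_{b1},X_{b1})$ if $\beta_b=[z,1]$, and
$(T_b,U_b)=(X_{b1},X_{b0})$ if $\beta_b=[1,0]$. The binomial theorem
shows that the resulting linear forms in the coefficients of $F$ have
height at most $r(H_0+\log2)\le2rH_0$. Also $\log\dim\Pcal=o(r)$. So
for large $R$, Lemma~\ref{lem:siegel} gives a nonzero solution
$F\in\Pcal$ with $h_2(F)\le2^{m+2}rH_0$. Using~\eqref{eq:parameters}
and $24\cdot6^m\Delta<\Delta^{2m}$, we get
\begin{equation}\label{eq:smallF}
  h_2(F)+4r\le2^{m+3}rH_0<(3\Delta^6)^{-m}R.
\end{equation}

\smallskip
\emph{Nonvanishing.}
We have $r_bh_2(y_b)\ge R$ and $m\le\Delta$. By~\eqref{eq:parameters}
and~\eqref{eq:smallF}, Lemma~\ref{lem:evertse} applies with
$\tau=\Delta^{-3}$. Let $G$ be the derivative that it provides, divided
by the usual factorials. Then $h(G)\le h(F)+r$. At every conjugate
$\bfbeta$ of $(\beta_{v,b})_{b\in I_v}$ we have
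\begin{equation}\label{eq:indexG}
  \ind_v(G,\bfbeta)\ge\frac{k_v}{12}-\sum_{b\in I_v}\omega_{v,b}i_b
  \ge\frac{k_v}{12}-2\Delta^2\tau\ge\frac{k_v}{24}.
\end{equation}

\smallskip
\emph{The product formula.}
Let $Y_b$ be a coordinate vector for $y_b$. For $w\in M_{K'}$ put
\[
  \xi_w=\log\frac{|G|_w\prod_b|Y_b|_w^{r_b-i_b}}{|G(Y_1,\dots,Y_m)|_w}.
\]
This does not change when the $Y_b$ are rescaled, and
\begin{equation}\label{eq:product}
  \sum_w d_w\xi_w=h(G)+\sum_b(r_b-i_b)h(y_b).
\end{equation}
As $G$ has at most $2^r$ monomials, $\xi_w\ge-r\delta_w$ for every $w$.

Now let $w$ lie over $v\in S$, and scale so that $|Y_b|_w=1$. There is
a conjugate tuple $\bfbeta$ with
$\lambda_w(y_b,\beta_b)=\lambda_v(y_b,\beta_{v,b})$ for all
$b\in I_v$. After exchanging $X_{b0}$ and $X_{b1}$ where necessary, we
may write $\beta_b=[z_b,1]$ with $|z_b|_w\le1$. Take
$T_b=X_{b0}-z_bX_{b1}$ and $U_b=X_{b1}$. Then
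\[
  |T_b(Y_b)|_w\le2^{\delta_w}\rho_w(y_b,\beta_b),\qquad
  |U_b(Y_b)|_w\le1.
\]
In these coordinates $G$ has at most $2^r$ coefficients, each of
absolute value at most $4^{r\delta_w}|G|_w$.
Hypothesis~\eqref{eq:hypapprox} says that
$d_v\lambda_w(y_b,\beta_b)\ge\theta_v\omega_{v,b}R$. So
\eqref{eq:indexG} and the inequality $\log16<3$ give
\[
  \xi_w\ge\frac{k_v\theta_vR}{24\,d_v}-3r\delta_w.
\]
Insert these lower bounds in~\eqref{eq:product}. Using
$\sum_{w\mid v}d_w=d_v$ and~\eqref{eq:smallF}, we find that
\[
  \frac R{24}\sum_{v\in S}k_v\theta_v
  \le h(F)+4r+\sum_b r_bh(y_b)\le R+\sum_b r_bh(y_b).
\]
Dividing by $R$ and letting $R\to\infty$ gives
$\sum k_v\theta_v\le24(1+\sum a_b)$, which proves the theorem.
\end{proof}

\section{A Linear Bound for the Number of Quasi-Integral Points}
\label{sec:main}

We now come to the main result. The set $\Gamma$ below is the one
considered in \cite[Theorem~11]{HS}.

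\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma$ with the following property. Let
$K$ be a number field and let $\f\in K(z)$ have degree $d\ge2$. Let
$A\in\PP^1(K)$ be nonexceptional and let $P\in\PP^1(K)$ be wandering.
Let $0<\ve\le1$. Let $S\subset M_K$ consist of $s\ge1$ places, of which
$s_1$ are archimedean or are places of bad reduction for $\f$. Put
\begin{align*}
  \Gamma&=\Bigl\{n\ge0:\sum_{v\in S}d_v\lambda_v(\f^n(P),A)
  \ge\ve\hhat_\f(\f^n(P))\Bigr\},\\
  \Gamma^+&=\bigl\{n\in\Gamma:
  \hhat_\f(\f^n(P))\ge h(\f)+\hhat_\f(A)+1\bigr\}.
\end{align*}
\begin{itemize}
\item[\textup{(a)}] We have $\#\Gamma^+\le\gamma ds/\ve$ and
\[
  \#\Gamma\le\gamma\,\frac{ds}{\ve}
  +\log_d^+\left(\frac{h(\f)+\hhat_\f(A)+1}{\hhat_\f(P)}\right).
\]
\item[\textup{(b)}] More precisely,
\[
  \#\Gamma^+\le\gamma d\left(\frac{s_1}{\ve}+s\log\frac2\ve\right).
\]
\item[\textup{(c)}] If $A$ is not periodic, then
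\[
  \#\Gamma^+\le2s+\gamma\left(\frac{ds_1}{\ve}+\log\frac{2s}\ve\right).
\]
\end{itemize}
\end{theorem}

We first discuss how far these bounds could be improved.

\begin{remark}\label{rem:sharp}
For all $d\ge2$ and $s\ge1$ there are examples with $s_1=0$ in which
\begin{align}
  \#\Gamma^+&\ge s
  &&\text{for any given $\ve<1$, with $A$ not periodic,}
  \label{eq:lower1}\\
  \#\Gamma^+&\ge\tfrac14\,ds\log(1/\ve)
  &&\text{for any given $\ve<d^{-2}$.}\label{eq:lower2}
\end{align}
Thus (a) is sharp in $s$, and the term $2s$ in (c) is sharp within a
factor of $2$. When $s_1=0$ and $\ve<d^{-2}$, part (b) is sharp apart
from the value of~$\gamma$.

The construction extends the example with one place in
\cite[Remark~15]{HS}. Let $\f(z)=z^{d-1}(z+2)$, which has good
reduction at every finite place. Neither $-2$ nor $0$ is exceptional,
and $-2$ is not periodic. Fix $0\le n_1<\dots<n_s$. The polynomials
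$F_i=\f^{n_i}(z)+2$ are Eisenstein at $2$ and have distinct degrees
$d^{n_i}$. Let $F$ be their product and let $D=\deg F$. For a large
integer $k$, let $P$ be a root of $F(z)-2^k/3$, and let $K=\QQ(P)$. All
roots have $3$-adic absolute value $3^{1/D}$, so $[K:\QQ]=D$. With
$O(1)$ denoting a quantity that is bounded as $k\to\infty$, we have
$\hhat_\f(P)=(k\log2)/D+O(1)$. In particular, for large $k$ the point
$P$ is wandering and $\Gamma=\Gamma^+$.

As $k\to\infty$, the polynomial $F-2^k/3$ tends $2$-adically to the
separable polynomial $F$. By Krasner's lemma, for large $k$ the set $S$
of places of $K$ above $2$ consists of $s$ places $v_i$, where
$d_{v_i}=d^{n_i}/D$ and $P$ is $v_i$-adically close to a root of $F_i$.
Hence $-\log|F_i(P)|_{v_i}=k\log2+O(1)$. For fixed $j\ge0$ it follows
that
\[
  -\log|\f^{n_i+1+j}(P)|_{v_i}=(d-1)^jk\log2+O(1).
\]
Therefore, as $k\to\infty$,
\begin{align*}
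  \frac{d_{v_i}\lambda_{v_i}(\f^{n_i}(P),-2)}{\hhat_\f(\f^{n_i}(P))}
  &\longrightarrow1,\\
  \frac{d_{v_i}\lambda_{v_i}(\f^{n_i+1+j}(P),0)}
  {\hhat_\f(\f^{n_i+1+j}(P))}
  &\longrightarrow\frac1d\Bigl(1-\frac1d\Bigr)^j.
\end{align*}
The first limit gives~\eqref{eq:lower1} with $A=-2$. If $\ve<d^{-2}$
and $0\le j\le\frac d4\log(1/\ve)$, then
$(1-1/d)^j\ge\exp(-2j/d)\ge\sqrt\ve>d\ve$. So the second limit
gives~\eqref{eq:lower2} with $A=0$, provided that the $n_i$ are chosen
far apart. The field $K$ varies in these examples. For an example over
$\QQ$, see Remark~\ref{rem:Q}.
\end{remark}

\begin{remark}\label{rem:A}
It is asked in \cite[Remark~14]{HS} whether a bound for $\#\Gamma$ must
depend on $A$. It must, even for the orbit proposed there. Let $K=\QQ$,
$\f(z)=z^2$, $P=2$, $3\in S$, and $\ve=1$. Define
\[
  n_1=1,\qquad M_i=2^{n_i},\qquad n_{i+1}=n_i+2\cdot3^{M_i}.
\]
Euler's theorem gives first $M_{i+1}\equiv M_i\pmod{2\cdot3^{M_i}}$,
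and then $2^{M_{i+1}}\equiv2^{M_i}\pmod{3^{M_i}}$. If
$A=2^{M_k}+3^{M_k}$, then for every $i\le k$ we have
\[
  \lambda_3(\f^{n_i}(P),A)\ge M_i\log3>\hhat_\f(\f^{n_i}(P)).
\]
So $\#\Gamma\ge k$. Points that are actually $S$-integral relative to
$A$ behave differently, as Yap~\cite{Yap} showed; see
Section~\ref{sec:integral}.
\end{remark}

\begin{remark}
When $K$ and $\f$ are fixed, $s_1$ is bounded. For fixed $\ve$, the
bound in (c) is then $2s+O(\log2s)$. We have not been able to decide
whether the term $s_1/\ve$ can be deleted from (b). At a place of good
reduction, the later close approaches of the orbit to $A$ all come
along one branch of the backward orbit of $A$; see Step~7 below. We
have no such control at the other places.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be as in~\eqref{eq:H}. At most $1+\log_d^+(H/\hhat_\f(P))$
values of $n$ satisfy $\hhat_\f(\f^n(P))<H$, so it is enough to prove
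the bounds for $\Gamma^+$. Replacing $P$ by its first iterate of
canonical height at least $H$, we may assume that $\Gamma=\Gamma^+$.
For each $n\in\Gamma$, either the places of good reduction in $S$ or
the remaining $s_1$ places satisfy the defining inequality with $\ve/2$
in place of $\ve$. So it suffices to prove (a) in general, and (b) and
(c) when $s_1=0$.

Write
\[
  x_n=\f^n(P),\qquad \hhat_n=\hhat_\f(x_n)\ge d^nH.
\]
No $x_n$ equals $A$, because $H>\hhat_\f(A)$. Put $c=c_1+30$. By
Proposition~\ref{prop:distance}(a) and Lemma~\ref{lem:liouville}(a),
\begin{equation}\label{eq:comparable}
  \tfrac12\hhat_n\le h(x_n)\le2\hhat_n
  \quad\text{and}\quad d_v\lambda_v(x_n,A)\le2\hhat_n
  \qquad(n\ge c_1+3).
\end{equation}

Let $N\ge1000s/\ve$ be an integer, to be specified in the steps that
need it, and put $L=\lceil100\log N\rceil$. Then
\begin{equation}\label{eq:L}
  3\le L\le N,\qquad 2N\le d^L,\qquad 2\kappa^L\le N^{-10}.
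\end{equation}
Call $n$ \emph{significant for $v$} if
$d_v\lambda_v(x_n,A)\ge\hhat_n/N$. Put
\[
  t_{v,n}=\begin{cases}
  d_v\lambda_v(x_n,A)/\hhat_n&\text{if $n$ is significant for $v$,}\\
  0&\text{otherwise.}\end{cases}
\]
For $n\in\Gamma$ we have $\sum_{v\in S}t_{v,n}\ge\ve-s/N\ge\ve/2$, and
hence
\begin{equation}\label{eq:basic}
  \sum_{v\in S}\min\{\ve,t_{v,n}\}\ge\frac\ve2\qquad(n\in\Gamma).
\end{equation}
We shall also use the elementary estimate
\begin{equation}\label{eq:geometric}
  \sum_{j\ge0}\min\{\ve,8\vartheta^j\}
  \ll\frac{\ve\log(2/\ve)}{1-\vartheta}\qquad(0<\vartheta<1).
\end{equation}

\Step{1}{Ramified fixed points of $\f^2$}
As in Yap's treatment of superattracting targets~\cite{Yap}, this case
does not need Roth's method. Suppose that $\f^2(A)=A$ and that
$e=e_A(\f^2)\ge2$. Since $A$ is not exceptional, $e\le d(d-1)$. Take
$N=\lceil1000s/\ve\rceil$. Fix $v\in S$, and put
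$\Lambda_n=d_v\lambda_v(x_n,A)$ and $E=d^{2c_1}H$. If $\Lambda_n>E$,
then Proposition~\ref{prop:distance}(c) gives
$|\Lambda_{n+2}-e\Lambda_n|\le E$, so that
\[
  \Lambda_{n+2}>E\qquad\text{and}\qquad
  \Lambda_{n+2}+E\le e(\Lambda_n+E).
\]
If $n\ge cL$ is significant for $v$, then $E<\Lambda_n\le2\hhat_n$. By
induction $\Lambda_{n+2j}\le4e^j\hhat_n$, so
$t_{v,n+2j}\le4(1-1/d)^j$ for all $j\ge0$. Apply this to the first
significant $n\ge cL$ of each parity. By~\eqref{eq:geometric},
\[
  \sum_{n\ge cL}\min\{\ve,t_{v,n}\}\ll\ve d\log(2/\ve).
\]
Now~\eqref{eq:basic} gives
$\#\Gamma\ll L+ds\log(2/\ve)\ll ds\log(2/\ve)$. This proves (a) and (b)
in the present case, to which (c) does not apply.

From now on we assume that $A$ is not a ramified fixed point of $\f^2$,
so that Lemma~\ref{lem:ram} is available.

\Step{2}{A gap principle}
Suppose that $n$ and $n+j$ are both significant for $v$, where $j\ge1$
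and $n\ge c_1j+L$. By~\eqref{eq:L} we have
$d^{c_1j}H\le\hhat_n/(2N)$. So Proposition~\ref{prop:distance}(c)
applies to $x_n$ with $i=j$. With $e$ as defined there, it gives
\[
  t_{v,n+j}\le\frac e{d^j}\,t_{v,n}+\frac1{2N}.
\]
Since $t_{v,n+j}\ge1/N$, we have $e\ne0$, and Lemma~\ref{lem:ram}
yields
\begin{equation}\label{eq:gap}
  \f^j(A)=A\qquad\text{and}\qquad t_{v,n+j}\le4\kappa^jt_{v,n}.
\end{equation}

Call an interval of integers $B=[n_0,n_0+\ell)$ \emph{short} if
$n_0\ge c_1\ell+L$. For a short interval $B$, put $t_v(B)=t_{v,n}$,
where $n$ is the first element of $B$ that is significant for $v$. Put
$t_v(B)=0$ if there is no such element. Then $t_v(B)\le2$, and
\eqref{eq:gap} and~\eqref{eq:geometric} give
\begin{align}
  \sum_{n\in B}\min\{\ve,t_{v,n}\}
  &\le\sum_{j\ge0}\min\{\ve,4\kappa^jt_v(B)\}\label{eq:block1}\\
  &\ll\min\{t_v(B),\,\ve\log(2/\ve)\}.\label{eq:block2}
\end{align}

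\Step{3}{Pulling back}
Let $n$ be significant for $v$, let $i\ge1$, and suppose that
$n\ge(c_1+1)i+L$. Let $\beta$ be a point of $\f^{-i}(A)$ that is
$v$-adically nearest to $x_{n-i}$. The error term in
Proposition~\ref{prop:distance}(b) is at most
$\hhat_n/(2N)\le t_{v,n}\hhat_n/2$. Therefore
\begin{equation}\label{eq:pullback}
  d_v\lambda_v(x_{n-i},\beta)
  \ge\frac{t_{v,n}\,\hhat_{n-i}}{2\nu_i(\beta)}
  \ge\frac{t_{v,n}\,h(x_{n-i})}{4\nu_i(\beta)}.
\end{equation}

\Step{4}{The main inequality}
Fix an integer $\ell\ge L$ and consider the blocks
$B_p=[p\ell,(p+1)\ell)$, which are short for $p\ge c$. Let
$2\le m\le N$, and let $p_1,\dots,p_m$ be integers with
\[
  p_1\ge cm,\qquad p_{b+1}\ge p_b+c.
\]
For $v\in S$, let $I_v\subset\{1,\dots,m\}$ have $k_v\ge1$ elements.
Let $a_1,\dots,a_m\in[1,N]$ satisfy~\eqref{eq:hypsparse}. We claim that
\begin{equation}\label{eq:key}
  \sum_{v\in S}k_v^2\min_{b\in I_v}t_v(B_{p_b})
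  \le576\,d\sum_{b=1}^m a_b.
\end{equation}

We may discard the places for which the minimum is zero. We attach a
single point to each block, namely $y_b=x_{(p_b-1)\ell}$. For
$b\in I_v$, write the first element of $B_{p_b}$ that is significant
for $v$ as $(p_b-1)\ell+i_{v,b}$. Then $\ell\le i_{v,b}<2\ell$. Let
$\beta_{v,b}$ be a point of $\f^{-i_{v,b}}(A)$ that is $v$-adically
nearest to $y_b$. We apply Theorem~\ref{thm:roth} with
$\Delta=d^{3\ell}$, $H_0=d^{c_1}H$, and
\[
  D_{v,b}=\frac{3d}{k_v\,\nu_{i_{v,b}}(\beta_{v,b})},\qquad
  \theta_v=\frac{k_v}{12d}\min_{b\in I_v}t_v(B_{p_b}).
\]

Let us check the hypotheses. We have $\Delta\ge N\ge\max\{m,100,a_b\}$
and $D_{v,b}\le3d^{2\ell}\le\Delta$, while $h(\beta_{v,b})\le H_0$ by
Proposition~\ref{prop:distance}(a). From~\eqref{eq:comparable},
\[
  h(y_1)\ge\tfrac12d^{(cm-1)\ell}H\ge\Delta^{8m}H_0,\qquad
  \frac{h(y_{b+1})}{h(y_b)}\ge\tfrac14d^{c\ell}\ge\Delta^8.
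\]
Lemma~\ref{lem:ram} and~\eqref{eq:L} give $\nu_L\le N^{-10}\le1/k_v$,
so Lemma~\ref{lem:degree} gives~\eqref{eq:hypdeg}. Finally, Step~3
applies because $p_b\ell\ge2c\ell\ge(c_1+1)i_{v,b}+L$, and it
gives~\eqref{eq:hypapprox}. The conclusion of Theorem~\ref{thm:roth} is
exactly~\eqref{eq:key}.

\Step{5}{Proof of \textup{(a)}: large indices}
Take $N=\lceil\gamma_0ds/\ve\rceil$, where $\gamma_0\ge1000$ is an
absolute constant to be chosen, and use blocks of length $\ell=L$.
Suppose that $\Gamma$ has at least $cN$ elements $n\ge cNL$. Sorting
the blocks $B_p$ by the class of $p$ modulo $c$, we find $m=N$ blocks
$B_{p_1},\dots,B_{p_N}$ as in Step~4 that together contain at least $N$
elements of $\Gamma$. (Some of these blocks may contain none.)

For $v\in S$, arrange the numbers $t_v(B_{p_b})$ in decreasing order as
$t^*_{v,1}\ge\dots\ge t^*_{v,N}$, and put
\[
  u_v=\max_{1\le k\le N}k^2t^*_{v,k}.
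\]
Let the maximum be attained at $k=k_v$, and let $I_v$ index the $k_v$
largest of the numbers. Choose
\[
  a_b=1+\sum_{v\,:\,b\in I_v}2^{-k_v}\le1+s\le N.
\]
The left side of~\eqref{eq:hypsparse} is at most
$a_b^{-1}\sum_{v:b\in I_v}2^{-k_v}\le1$. Also
$\sum_b a_b=N+\sum_v k_v2^{-k_v}\le2N$. Hence~\eqref{eq:key} gives
\[
  \sum_{v\in S}u_v\le1152\,dN.
\]
For $u\ge0$ we have
\[
  \sum_{k\ge1}\min\{\ve,u/k^2\}
  \le\int_0^\infty\min\{\ve,u/x^2\}\,dx=2\sqrt{\ve u}.
\]
So \eqref{eq:basic}, \eqref{eq:block1}, and the Cauchy--Schwarz
inequality yield
\begin{align*}
  \frac{\ve N}2
  &\le\sum_{v\in S}\sum_{j\ge0}\sum_{k\ge1}
  \min\Bigl\{\ve,\frac{4\kappa^ju_v}{k^2}\Bigr\}\\
  &\le\frac4{1-\sqrt\kappa}\sum_{v\in S}\sqrt{\ve u_v}
  \ll\sqrt{\ve s\,dN}.
\end{align*}
Thus $N\ll ds/\ve$, with an implied constant that does not depend on
$\gamma_0$. We fix $\gamma_0$ so large that this is false. Then
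$\Gamma$ has fewer than $cN$ elements $n\ge cNL$.

\Step{6}{Proof of \textup{(a)}: the remaining indices}
Keep the same $N$. There are only $2cN$ indices below $2cN$. So it
remains to bound the number $M$ of elements of $\Gamma$ in
$[2cN,cNL)$. We now use blocks of length $\ell=N$. The range in
question is the union of the $B_p$ with $2c\le p<cL$.
By~\eqref{eq:basic} and~\eqref{eq:block2},
\begin{equation}\label{eq:middle}
  \ve M\ll\sum_{v\in S}\ \sum_{2c\le p<cL}
  \min\{t_v(B_p),\,\ve\log(2/\ve)\}.
\end{equation}
If $s\le d/\ve$, then $L\ll\log(d/\ve)$, and~\eqref{eq:middle} gives
$M\ll s\log^2(d/\ve)\ll ds/\ve$.

Suppose that $s>d/\ve$, so that $L\ll\log s$. Let $p\ge2c$ and
$p'\ge p+c$. Inequality~\eqref{eq:key}, with $m=2$, $I_v=\{1,2\}$, and
$a_1=a_2=\sqrt s$, shows that
\[
  \sum_{v\in S}\min\{t_v(B_p),t_v(B_{p'})\}\ll d\sqrt s.
\]
For each $v$, choose $p(v)$ in the range $2c\le p<cL$ so as to maximize
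$t_v(B_p)$. The blocks with $|p-p(v)|<c$ contribute at most $4c$ to
$\sum_p t_v(B_p)$. For each of the others we write
$t_v(B_p)=\min\{t_v(B_p),t_v(B_{p(v)})\}$. There are at most $(cL)^2$
pairs of blocks, so
\[
  \sum_{v\in S}\sum_p t_v(B_p)\ll s+L^2d\sqrt s\ll ds.
\]
Again~\eqref{eq:middle} gives $M\ll ds/\ve$. This proves (a).

\Step{7}{Proof of \textup{(b)} and \textup{(c)}}
Assume that $s_1=0$, and take $N=\lceil1000s/\ve\rceil$. Fix $v\in S$.
We claim that there do not exist three indices $n_1,n_2,n_3$, all
significant for $v$, such that
\begin{equation}\label{eq:three}
  n_1\ge c^2L,\qquad n_2\ge n_1+L,\qquad n_3\ge n_2+cL.
\end{equation}

Suppose that they exist. For $x,y\in\PP^1(\CC_v)$, write $x\sim y$ if
$d_v\lambda_v(x,y)\ge\hhat_{n_1}/(2N)$. This is an equivalence relation,
since $v$ is nonarchimedean. It is preserved by $\f$, since a map with
good reduction does not increase chordal distances
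\cite[Theorem~2.17]{ADS}. The points $x_{n_1},x_{n_2},x_{n_3}$ are all
equivalent to $A$. So with $g=n_2-n_1\ge L$ we have $x_{n+g}\sim x_n$
for every $n\ge n_1$. Applying $\f^{g-L}$ to the relation
$x_{n_2}\sim x_{n_3}$, we deduce that
\[
  x_{n_2-L}\sim x_{n_2-L+g}\sim x_{n_3-L+g}\sim x_{n_3-L}.
\]

Put $y_1=x_{n_2-L}$ and $y_2=x_{n_3-L}$. Let $\beta_b$ be a point of
$\f^{-L}(A)$ nearest to $y_b$. The first inequality
in~\eqref{eq:pullback} shows that $y_b\sim\beta_b$, so
$\beta_1\sim\beta_2$. Since $\hhat_{n_1}/(2N)>d^{c_1L}H$,
Proposition~\ref{prop:distance}(a) forces $\beta_1=\beta_2$.

Put $\nu=\nu_L(\beta_1)$, so that $d^{-L}\le\nu\le N^{-10}$. We apply
Theorem~\ref{thm:roth} to $y_1,y_2$ and the single place $v$, with
$\Delta=d^{3L}$, $H_0=d^{c_1}H$, $I_v=\{1,2\}$, $a_1=a_2=1$, and
\[
  D_{v,1}=D_{v,2}=\nu^{-1/2},\qquad
  \theta_v=\frac{\nu^{-1/2}}{4N}\ge\frac{N^4}4.
\]
Condition~\eqref{eq:spacing} follows from~\eqref{eq:three}
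and~\eqref{eq:comparable}. Condition~\eqref{eq:hypdeg} follows
from~\eqref{eq:onedegree}, because $\beta_1=\beta_2$.
Condition~\eqref{eq:hypapprox} follows from~\eqref{eq:pullback}, and
\eqref{eq:hypsparse} is clear. The conclusion $2\theta_v\le96$ is
false, which proves the claim.

It follows that the indices $n\ge c^2L$ that are significant for $v$
lie in at most two intervals $[n_1,n_1+L)$ and $[n_2,n_2+cL)$ with
$n_1,n_2\ge c^2L$. Both intervals are short. By~\eqref{eq:basic}
and~\eqref{eq:block2},
\[
  \#\Gamma\ll L+s\log(2/\ve)\ll s\log(2/\ve),
\]
which proves (b). If $A$ is not periodic, then by~\eqref{eq:gap} a
short interval contains at most one index that is significant for $v$.
Every element of $\Gamma$ is significant for some $v\in S$, so
$\#\Gamma\le2s+c^2L$. This proves (c).
\end{proof}

\section{A Linear Bound for the Number of Integral Points}
\label{sec:integral}

We finish by deriving bounds that do not involve the target point. The
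pigeonhole argument that removes the target from the bound is due to
Yap~\cite[\S3]{Yap}. If $S$ contains the archimedean places, then a
point $x\in\PP^1(K)$ is called \emph{$S$-integral relative to $A$} if
$\lambda_v(x,A)=0$ for every $v\notin S$.

\begin{corollary}\label{cor:integral}
There is an absolute constant $\gamma$ such that the following hold for
all $K$, $\f$, $A$, $P$, $S$, and $\ve$ as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[\textup{(a)}] If $A\in K$, then the number of $n\ge0$ for which
$(\f^n(P)-A)^{-1}$ is quasi-$(S,\ve)$-integral is at most
\[
  \gamma\,\frac{d\,\#S}\ve
  +\log_d^+\left(\frac{h(\f)+1}{\hhat_\f(P)}\right).
\]
\item[\textup{(b)}] If $S$ contains the archimedean places, then the
number of $n\ge0$ for which $\f^n(P)$ is $S$-integral relative to $A$
is at most
\[
  \gamma\,d\,\#S+\log_d^+\left(\frac{h(\f)+1}{\hhat_\f(P)}\right).
\]
In particular, if $\f^2$ is not a polynomial, this bounds the number of
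$S$-integers in the orbit of $P$.
\end{itemize}
\end{corollary}

\begin{proof}
The last assertion is the case $A=\infty$. We treat (a) and (b)
together, putting $\ve=1$ in (b). Let $s=\#S$, $x_n=\f^n(P)$, and
$\hhat_n=\hhat_\f(x_n)$. Put $E=d^{c_1}(h(\f)+1)$, so that
$|\hhat_\f-h|\le E$. Discard the indices for which
\[
  \hhat_n<16E\qquad\text{or}\qquad
  \tfrac14\hhat_\f(A)<\hhat_n<4\hhat_\f(A).
\]
Their number is at most $c_1+9+\log_d^+((h(\f)+1)/\hhat_\f(P))$. For
each remaining index we have $x_n\ne A$ and $x_n\ne\infty$. Moreover,
with $M_n=\max\{\hhat_n,\hhat_\f(A)\}$,
\[
  |h(x_n)-h(A)|-\log2\ge\tfrac34M_n-3E\ge\tfrac12M_n.
\]
Each remaining index that we have to count therefore satisfies
\begin{equation}\label{eq:symmetric}
  \sum_{v\in S}d_v\lambda_v(x_n,A)\ge\frac\ve2M_n.
\end{equation}
In (a), this follows from $\lambda_v(x_n,A)\ge\log^+|x_n-A|_v^{-1}$ and
$h(x_n-A)\ge|h(x_n)-h(A)|-\log2$. In (b), it follows from
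Lemma~\ref{lem:liouville}(a).

The indices with $\hhat_n\ge4\hhat_\f(A)$ that
satisfy~\eqref{eq:symmetric} belong to the set $\Gamma^+$ formed with
$\ve/2$. By Theorem~\ref{thm:main}(a), their number is $\ll ds/\ve$.

To each index with $\hhat_n\le\hhat_\f(A)/4$ that
satisfies~\eqref{eq:symmetric}, assign a place $v\in S$ with
$d_v\lambda_v(x_n,A)\ge\ve\hhat_\f(A)/(2s)$. Suppose that $n<n'$ are
assigned the same place. By~\eqref{eq:triangle} and
Lemma~\ref{lem:liouville}(a),
\[
  \frac{\ve\hhat_\f(A)}{2s}\le h(x_n)+h(x_{n'})+2\log2\le3\hhat_{n'}.
\]
So apart from the first index assigned to each place, all of these
indices have $\ve\hhat_\f(A)/(6s)\le\hhat_n\le\hhat_\f(A)$. Their total
number is at most $s+1+\log_d(6s/\ve)\ll s/\ve$, which completes the
proof.
\end{proof}

\begin{remark}\label{rem:Q}
The dependence on $\#S$ in Corollary~\ref{cor:integral} is optimal even
for a fixed orbit over $\QQ$. Let $\f(z)=z^2$ and $P=2$, and let
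$k\ge1$. By a theorem of Maynard~\cite[Theorem~1.2]{May}, every
sufficiently large set of integers has a $k$-element subset with
infinitely many translates consisting of primes. So there is an integer
$b\ge1$ such that $2^{2^n}+b$ is prime for $k$ values of $n$. Let $S$
consist of these $k$ primes and the archimedean place. Then at least
$\#S-1$ points of the orbit are $S$-integral relative to $A=-b$, and
for each of them $(\f^n(P)-A)^{-1}$ is an $S$-integer.

The logarithmic term cannot be omitted either, since there are maps of
a fixed degree over $\QQ$, with nonpolynomial second iterate, whose
orbits contain arbitrarily many integers; see
\cite[Proposition~3.46]{ADS} and~\cite{Yap}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKS}
A.~Ambainis, J.~Kempe, and O.~Sattath,
\emph{A quantum Lov\'asz local lemma},
J. ACM \textbf{59} (2012), Art.~24; arXiv:0911.1696.

\bibitem{BG}
E.~Bombieri and W.~Gubler,
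\emph{Heights in Diophantine Geometry},
Cambridge University Press, Cambridge, 2006.

\bibitem{BV}
E.~Bombieri and J.~Vaaler,
\emph{On Siegel's lemma},
Invent. Math. \textbf{73} (1983), 11--32.

\bibitem{Ev}
J.-H.~Evertse,
\emph{An explicit version of Faltings' Product Theorem and an
improvement of Roth's lemma},
Acta Arith. \textbf{73} (1995), 215--248.

\bibitem{HS}
L.-C.~Hsia and J.~H.~Silverman,
\emph{A quantitative estimate for quasiintegral points in orbits},
Pacific J. Math. \textbf{249} (2011), 321--342; arXiv:0910.4498.

\bibitem{May}
J.~Maynard,
\emph{Small gaps between primes},
Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{Ros}
M.~Rosenfeld,
\emph{Another approach to non-repetitive colorings of graphs of bounded
degree},
Electron. J. Combin. \textbf{27} (2020), Paper No.~3.43.

\bibitem{Sil87}
J.~H.~Silverman,
\emph{Arithmetic distance functions and height functions in Diophantine
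geometry},
Math. Ann. \textbf{279} (1987), 193--216.

\bibitem{Sil93}
J.~H.~Silverman,
\emph{Integer points, Diophantine approximation, and iteration of
rational maps},
Duke Math. J. \textbf{71} (1993), 793--829.

\bibitem{ADS}
J.~H.~Silverman,
\emph{The Arithmetic of Dynamical Systems},
Graduate Texts in Mathematics, vol.~241, Springer, New York, 2007.

\bibitem{Yap}
J.~W.~Yap,
\emph{$S$-integral points in orbits on $\PP^1$},
arXiv:2312.05094.

\end{thebibliography}

\end{document}
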